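\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\trivlist\item[]\emph{Proof}:}{\hfill$\Box$\endtrivlist}

\begin{document}

\title{\bf A Simple Optimal Data Structure for Top-$K$ Color Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A top-$K$ color query asks for the $K$ distinct colors of highest priority
in a subarray, in sorted order. Karpinski and Nekrich proved that an array
with $N$ elements and $\sigma$ colors can be stored in $O(N\log\sigma)$ bits
so that such a query takes $O(K)$ time. We give a short, self-contained proof
of their theorem. Every query range is cut into a suffix of a block, a run of
whole blocks, and a prefix of a block, and these parts are handled with
linked lists, radix sort and range minima. One construction serves all values
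of $\sigma$, and it can be built in $O(N+N\log\log\sigma)$ time.
\end{abstract}

\section{Introduction}
Let $A$ be an array of $N$ elements, each having one of $\sigma$ colors, and
suppose that the colors are ordered by priority. A \emph{top-$K$ color query}
specifies a range $[a,b]$ and an integer $K\geq 1$. Its answer lists the
distinct colors of $A[a..b]$ from the highest priority downwards, and stops
after $K$ colors or when none is left.

Karpinski and Nekrich~\cite[Theorem~2]{KN11} showed that $O(N\log\sigma)$ bits
suffice to answer these queries in $O(K)$ time; both bounds are optimal.
Their motivation came from document retrieval. If the sorted suffixes of a
collection are colored by their documents, then one query yields the $K$ most
highly ranked documents that contain a pattern. The purpose of this paper is
to give a simpler proof of their theorem.

{\bf Previous and Related Work.}
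The distinct colors of a range can be listed in arbitrary order by looking
for the elements whose previous occurrence lies to the left of the
range~\cite{GJS95,M02}. For sorted output, repeated successor queries on a
wavelet tree~\cite{GNP12} give a simple solution with $O(N\log\sigma)$ bits,
but the query time is $O(K\log\sigma)$. Brodal et al.~\cite{BFGO09} report the
$K$ smallest elements of a range in sorted order in $O(K)$ time. They use
$O(N\log N)$ bits and do not remove repeated values. Akram and
Saxena~\cite{AS21} gave a much simpler structure for that problem, with query
time $O(K\log K)$. Patil et al.~\cite{PTSNV14} treat a generalization of
top-$K$ color queries, in which each element has its own weight, with
$O(N\log N)$ bits. Further results are surveyed in~\cite{N14}.

To our knowledge, the proof in~\cite{KN11} is the only one so far that gives
$O(K)$ time together with $O(N\log\sigma)$ bits. It starts from a sparsified
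wavelet tree with color counting and color reporting structures in its nodes.
Copies of this tree are built on a hierarchy of subarrays and combined with
stored answers for ranges of doubling length. A fusion-tree search selects a
level of the hierarchy from $K$, and a separate word-packed structure covers
$K<\log^{1/3}N$. This gives $O(N\log N)$ bits. A further reduction, with
different constructions for $\sigma^2\geq\log N$ and $\sigma^2<\log N$, brings
the space down to $O(N\log\sigma)$ bits.

{\bf Our Results.}
We prove the same worst-case bounds in the same model, including the online
version in which $K$ is not known in advance. The construction time is
$O(N+N\log\log\sigma)$, against $O(N\log\sigma)$ in~\cite{KN11}. We need no
wavelet trees, counting structures, three-sided reporting or fusion trees, and
neither $K$ nor $\sigma$ is ever compared with a function of $\log N$.
Two observations account for this.

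First, a run of whole blocks of length $\sigma$ is easy to query. We can afford
to store the successor of \emph{every} color in \emph{every} such block, and
then each output color costs one range minimum query. Hence our hierarchy of
blocks can start at length $\sigma$, and no space reduction is needed
afterwards.

Second, we select the level from the endpoints of the range and not from $K$.
The two ends of the range are then a suffix and a prefix of a block, and a
linked list handles each of them. Below the top level, the rest of the range
consists of so few blocks that we can tabulate information for all pairs of
blocks.

The ingredients are known; our contribution is the way in which they are
combined. Renaming colors inside blocks, so that the space forms a geometric
series, and storing short answers while radix sorting long ones, are taken
from~\cite{KN11}; see also~\cite{BFGO09}. The decomposition into a suffix,
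whole blocks and a prefix is classical~\cite{Y82,AS87}. Our prefix structure
is the persistent list of Driscoll et al.~\cite{DSST89}, a standard tool for
one-sided queries (cf.~\cite{BFGO09}). Duplicates are avoided by looking at
previous occurrences, as in~\cite{GJS95,M02}. Keeping one range minimum
structure for each threshold is the quadratic-space solution of the range next
value problem~\cite{CIR07,CIKRW08}; we apply it to blocks in place of single
elements.

{\bf Overview.}
Section~\ref{sec:rmq} recalls range minimum queries.
Sections~\ref{sec:long}--\ref{sec:few} solve three special cases, independently
of each other, and section~\ref{sec:main} puts them together; see
Table~\ref{tbl:over}. Section~\ref{sec:online} deals with online queries.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|c|c|} \hline
 & Query Ranges & Time & Space (bits) \\ \hline
section~\ref{sec:long} & runs of blocks of length $\sigma$ in $A$
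  & $O(K)$ & $O(N\log\sigma)$ \\
section~\ref{sec:prefix} & prefixes and suffixes of a block of length $n$
  & $O(K)$ & $O(n\log n)$ \\
section~\ref{sec:few} & runs of pieces of a block with at most $n^{1/6}$ pieces
  & $O(K)$ & $O(n\log n)$ \\
section~\ref{sec:main} & all ranges of $A$
  & $O(K)$ & $O(N\log\sigma)$ \\ \hline
\end{tabular}
\caption{The three special cases and the final structure}
\label{tbl:over}
\end{table}

Arrays are indexed from $0$ and logarithms are binary. We identify the colors
with $0,\ldots,\sigma-1$ so that \emph{smaller colors have higher priority}.%
\footnote{A table with $\sigma$ entries restores the original names. As
in~\cite{KN11}, it fits in the space bound if the names are bounded by
$\sigma^{O(1)}$; names as large as $m$ cost $O(\sigma\log m)$ more bits.}
The number of colors in the answer to a query is denoted by $k$, so
$1\leq k\leq K$. By rounding up and padding $A$, we assume that $N$ and
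$\sigma$ are powers of two with $2\leq\sigma\leq N$; not every color has to
occur. We work on a RAM with words of $\Theta(\log N)$ bits. All field widths
and table dimensions are rounded up to powers of two, so that additions,
subtractions, comparisons, shifts and Boolean operations are the only
arithmetic we need.

\section{Range Minimum Queries}
\label{sec:rmq}
The case $K=1$ of our problem is the range minimum problem. We recall its
textbook solution~\cite{BF00,FH11} in order to count the space in bits.

\begin{lemma}\label{lemma:rmq}
An array of $N$ integers from $[0,\sigma]$ can be preprocessed in $O(N)$ time
into $O(N\log\sigma)$ bits so that the minimum of any subarray is found in
$O(1)$ time.
\end{lemma}
\begin{proof}
We may assume $N\geq16$. Store the array and cut it into groups of $g$ entries,
where $g$ is the largest power of two not exceeding $(\log N)/4$. Store the
minimum of every run of $2^r$ groups, for all $r\geq0$. These
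$O((N/g)\log N)=O(N)$ values are computed in order of increasing $r$. Any run of
groups is a union of two stored runs, whose length is read from a table with
$N/g$ entries of $O(\log N)$ bits.

It remains to handle a range $[u,v]$ inside a group. Scan the group from left
to right with a stack, popping all larger entries before pushing the next one,
and record the pushes and pops in $2g$ bits. Just after $v$ is pushed, the
lowest stack entry with position at least $u$ is a minimum of $[u,v]$. Its
position is thus determined by the $2g$ bits and the offsets of $u$ and $v$.
We read it from a table with $4^g g^2=O(\sqrt N\log^2N)$ entries, which is
shared by all groups and is filled in $o(N)$ time.
\end{proof}

\section{A Data Structure for Blocks of Length $\sigma$}
\label{sec:long}
Cut $A$ into $N/\sigma$ blocks of length $\sigma$. For each color $c$ and each
block $x$, let
\[
S_c[x]=\text{the smallest color $\geq c$ in block $x$, or $\sigma$ if there is none.}
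\]
The $\sigma$ arrays $S_c$ have $N$ entries in total. The entries for one block
are computed in $O(\sigma)$ time by marking its colors and letting $c$ run
downwards. We concatenate the arrays and apply Lemma~\ref{lemma:rmq}.

Now $\min S_c[i..j]$ is the smallest color $\geq c$ in blocks $i,\ldots,j$.
To answer a query on these blocks, we start with $c=0$ and repeatedly compute
$d=\min S_c[i..j]$. If $d=\sigma$ we stop; otherwise we report $d$ and set
$c=d+1$. We also stop when $c=\sigma$ or when $K$ colors have been reported.
This takes at most $k+1$ range minimum queries, and we have proved the
following.

\begin{lemma}\label{lemma:long}
Top-$K$ color queries on runs of whole blocks of length $\sigma$ can be answered
in $O(k)$ time with $O(N\log\sigma)$ bits, after $O(N)$ preprocessing time.
\end{lemma}

\section{A Data Structure for Prefixes and Suffixes}
\label{sec:prefix}
In this section and the next, $X$ is an array of $n\geq2$ colors from
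$[0,n-1]$. For $b=0,\ldots,n-1$ we maintain the sorted linked list of the
distinct colors in $X[0..b]$, and we keep all its versions by node
copying~\cite{DSST89}.

{\bf Data Structure.}
A cell contains a color and a first pointer, both fixed when it is created.
Later it may receive, once, a second pointer with a time stamp. To read
\emph{version $b$}, we start at the cell $\mathit{head}[b]$. In each cell we
follow the second pointer if it exists and has stamp at most $b$, and the
first pointer otherwise.

At time $b$ we set $\mathit{head}[b]=\mathit{head}[b-1]$, or null if $b=0$.
If $X[b]$ has occurred before, nothing else happens. Otherwise we create a
cell $v$ of color $X[b]$ whose first pointer leads to the cell with the next
larger color in the current list (or is null), and we \emph{link} $v$ as
follows. Let $u$ be the cell of the current list with the largest color below
that of $v$.
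\begin{enumerate}
\item If there is no such $u$, set $\mathit{head}[b]=v$.
\item If $u$ has no second pointer, give it a second pointer to $v$ with
stamp $b$.
\item Otherwise create a new cell $u'$ with the color of $u$ and with first
pointer $v$, and link $u'$ in the same way. The cell $u'$ replaces $u$, which
leaves the current list for good.
\end{enumerate}
This inserts $X[b]$ at its proper place. Earlier versions are not affected,
because the only change to an existing cell carries the stamp $b$. Hence
version $b$ is the sorted list of the colors in $X[0..b]$, and its first $k$
cells answer a query on this prefix. For suffixes we build the same structure
on the reverse of $X$.

{\bf Space Usage.}
There are at most $n$ insertions, and each sets at most one second pointer.
Each execution of step~3 removes from the current list a cell that has a second
pointer. So step~3 is executed at most $n$ times in all, and there are at most
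$2n$ cells, of $O(\log n)$ bits each.

During the construction we keep the current colors in an auxiliary doubly
linked list, each with a pointer to its current cell. The neighbors that a
color has when it is inserted are found beforehand: bucket sort the distinct
colors of $X$ into a doubly linked list, and delete them in reverse order of
first occurrence. Every step above then takes constant time.

\begin{lemma}\label{lemma:prefix}
Top-$K$ color queries on prefixes and suffixes of $X$ can be answered in $O(k)$
time with $O(n\log n)$ bits, after $O(n)$ preprocessing time.
\end{lemma}

\section{A Data Structure for Few Pieces}
\label{sec:few}
Let $X$ be cut into $t$ equal \emph{pieces}, numbered $1,\ldots,t$, where $n$
and $t$ are powers of two and $t^6\leq n$. We consider queries on a run of
pieces $i,\ldots,j$. Put $s=n/t^2$, and note that $t^4\leq s$ and $n\leq s^2$.

{\bf Data Structure.}
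Divide the colors into $t^2$ \emph{stripes} $[ys,(y+1)s-1]$, $0\leq y<t^2$.
For each piece $x$ and each distinct color $c$ in it, we put $c$ into the
bucket $B(y,p,x)$. Here $y$ is the stripe of $c$, and $p$ is the last piece
before $x$ that contains $c$, or $0$ if there is none. There are at most
$t^4\leq s$ buckets, with at most $n$ entries in total. We store them one after
another, with a directory of their starting positions.

For every pair $i\leq j$ we also store the answer $L(i,j)$ to the top-$s$ query
on pieces $i,\ldots,j$, together with its length. These lists have at most
$t^2s=n$ entries. The whole structure thus takes $O(n\log n)$ bits.

{\bf Answering Queries.}
An entry $c$ of $B(y,p,x)$ satisfies $p<i\leq x\leq j$ exactly when $x$ is the
first of the pieces $i,\ldots,j$ that contains $c$. Therefore the set of colors
of stripe $y$ in these pieces is the \emph{disjoint} union
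\begin{equation}\label{eq:union}
\bigcup_{p<i\leq x\leq j}B(y,p,x).
\end{equation}
This gives the following \emph{scan}.
\begin{enumerate}
\item For $y=0,1,\ldots$ collect the colors in~(\ref{eq:union}). Stop after
the first stripe that brings their number to $K$ or more, or after the last
stripe.
\item Sort the collected colors by radix sort in base $s$, and report the first
$K$ of them, or all if there are fewer.
\end{enumerate}
Step~1 collects the smallest colors of the range, at least $k$ and at most
$k+s$ of them, and visits at most $s$ buckets. Since $n\leq s^2$, step~2 needs
two passes. So the scan is correct and takes $O(k+s)$ time.

If $K\leq s$, or if $L(i,j)$ has fewer than $s$ entries, we read the answer
from $L(i,j)$. Otherwise $k\geq s$, and we run the scan. In both cases the time
is $O(k)$.

To fill the buckets we pass over $X$ once, remembering the last piece in which
each color was seen, and then apply counting sort. The lists $L(i,j)$ are
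produced by at most $t^2$ scans with $K=s$, in $O(t^2s)=O(n)$ time.

\begin{lemma}\label{lemma:few}
Let $X$ consist of $t$ equal pieces, where $n$ and $t$ are powers of two and
$t^6\leq n$. Top-$K$ color queries on runs of whole pieces can be answered in
$O(k)$ time with $O(n\log n)$ bits, after $O(n)$ preprocessing time.
\end{lemma}

\section{A Data Structure for Arbitrary Ranges}
\label{sec:main}
{\bf Data Structure.}
Let $n_0=\sigma$. As long as $n_l\geq64$, put
\[
t_l=2^{\lfloor(\log n_l)/6\rfloor},\qquad n_{l+1}=n_l/t_l ,
\]
and let $h$ be the first index with $n_h<64$. All $n_l$ are powers of two and
at least $2$. For $0\leq l\leq h$ we cut $A$ into \emph{$l$-blocks} of length
$n_l$. For $l<h$, an $l$-block consists of $t_l$ pieces that are
$(l+1)$-blocks, and $t_l^6\leq n_l$.

We store $A$ itself, and the structure of Lemma~\ref{lemma:long} for the
$0$-blocks. Within an $l$-block, the \emph{local color} of an element is the
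number of distinct smaller colors in that block. Local colors lie in
$[0,n_l-1]$ and are ordered like the true colors. Each $l$-block has a record
containing
\begin{itemize}
\item the structure of Lemma~\ref{lemma:prefix} for its array of local colors;
\item if $l<h$, the structure of Lemma~\ref{lemma:few} for the same array, with
$t=t_l$;
\item for each local color, the offset in the block of one of its occurrences.
\end{itemize}
Using the offset, we translate a local color into the true color with one
access to $A$. Finally, for each $z$ with $n_h\leq z<\sigma$, we tabulate the
smallest $l$ such that $n_l\leq z$.

{\bf Space Usage.}
Pointers inside a record are relative to its start, so the record of an
$l$-block has $O(n_l\log n_l)$ bits. We pad the records of a level to a common
length. Then $O(1)$ words per level suffice to locate any record in constant
time, and level $l$ takes $O(N\log n_l)$ bits. Since $\lfloor x\rfloor\geq x/2$
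for $x\geq1$, we have $\log n_{l+1}\leq\frac{11}{12}\log n_l$. Hence
\[
\sum_{l=0}^{h}\log n_l\leq12\log\sigma ,
\]
and all levels together take $O(N\log\sigma)$ bits. The same bound holds for
$A$, for the structure of Lemma~\ref{lemma:long}, and for the table of levels.

{\bf Answering Queries.}
Given $[a,b]$ and $K$, let $z$ be the bitwise exclusive or of $a$ and $b$.
The positions $a$ and $b$ lie in different $l$-blocks if and only if
$n_l\leq z$. If $z<n_h$, the range has fewer than $64$ elements and we inspect
them directly. Otherwise we do the following.
\begin{enumerate}
\item Find the smallest $l$ with $n_l\leq z$. It is $0$ if $z\geq\sigma$, and
it is tabulated if $z<\sigma$. Cut $[a,b]$ into a suffix of the $l$-block of
$a$, a possibly empty run of whole $l$-blocks, and a prefix of the $l$-block
of $b$.
\item Answer the top-$K$ queries on the suffix and the prefix by
Lemma~\ref{lemma:prefix}.
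\item Answer the top-$K$ query on the run, unless it is empty. If $l=0$, use
Lemma~\ref{lemma:long}. If $l>0$, then $a$ and $b$ lie in the same
$(l-1)$-block, by the choice of $l$. The run consists of pieces of that block,
so use Lemma~\ref{lemma:few}.
\item Translate local colors into true colors. Merge the sorted lists,
discard repetitions, and report up to $K$ colors from the front.
\end{enumerate}
A color that is among the $K$ smallest of $A[a..b]$ is also among the $K$
smallest of any part in which it occurs, so the answer is correct. No part has
more distinct colors than $A[a..b]$, so each list has at most $k$ entries.
Every step therefore takes $O(k)$ time. This proves the theorem of Karpinski
and Nekrich.

\begin{theorem}\label{theor:main}
An array of $N$ elements with $\sigma\geq2$ colors can be stored in
$O(N\log\sigma)$ bits so that every top-$K$ color query is answered, in sorted
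order, in $O(k)$ worst-case time, where $k\leq K$ is the number of reported
colors.
\end{theorem}

To build the structure, we sort the positions of $A$ by color once, with
counting sort. For each level, one pass over this order gives all local colors
and offsets; during the pass we keep a counter and the last color seen for each
block. By Lemmas~\ref{lemma:long}--\ref{lemma:few} the remaining work is also
$O(N)$ per level. Since $\log n_l$ decreases geometrically, there are
$O(1+\log\log\sigma)$ levels, and the construction time is
$O(N+N\log\log\sigma)$.

\section{Online Queries}
\label{sec:online}
If $K$ is not given, we use the doubling argument of~\cite{BFGO09,KN11} and ask
queries with $K=1,2,4,\ldots$. The first one takes constant time. If the answer
for $K$ has fewer than $K$ colors, it contains all colors of the range; we output
the new ones and stop. Otherwise at least $K/2$ of its colors are new. While we
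output them, we run the query for $2K$, advancing it by a constant number of
steps per color. That query takes $O(K)$ steps, so its answer is ready in time.

\begin{corollary}
The structure of Theorem~\ref{theor:main} can report the distinct colors of any
range one by one, from the highest priority downwards, in $O(1)$ worst-case time
per color.
\end{corollary}

\section{Conclusions}
The optimal bounds for top-$K$ color queries follow from three elementary
special cases and one geometric series. The document retrieval results
of~\cite{KN11} access the color structure only through ordinary and online
queries, so the structure given here can be used in them without change.
We have not considered the external memory model, where following a linked list
or translating a local color may cost one I/O per reported color. It would be
interesting to find an equally simple construction for that model.

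\end{document}
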